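\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{On the Dillen--Pas--Verstraelen problem for the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1990, Dillen, Pas and Verstraelen began the classification of
surfaces in $\R^3$ whose Gauss map satisfies $\Delta N=\Lambda N$ for
a constant matrix $\Lambda$. The answer has been known for special
classes, such as surfaces of revolution, ruled surfaces, helicoidal
surfaces and tubes. We prove, with no further assumption, that every
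such surface is an open part of a plane, a sphere or a circular
cylinder. In every dimension, we show that a Euclidean hypersurface
satisfies this equation with a symmetric matrix $\Lambda$ if and only
if its mean curvature and scalar curvature are constant.
\end{abstract}

\maketitle

\section{Introduction}

In 1966, Takahashi \cite{Ta} showed that the position vector of a
Euclidean submanifold is an eigenvector of the Laplacian exactly when
the submanifold is minimal, either in the Euclidean space or in a
sphere centered at the origin. Garay \cite{Ga} allowed a different
eigenvalue for each coordinate, and Dillen, Pas and Verstraelen
\cite{DPV1} considered the equation $\Delta x=\Lambda x+b$ with an
arbitrary constant matrix $\Lambda$. Its hypersurface solutions are the
minimal hypersurfaces and the open parts of spheres and spherical
cylinders (\cite{CPe}, \cite{DPV1}, \cite{HV1}).

The spectral study of the Gauss map was initiated by Chen and Piccinni
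\cite{CPi} in 1987. In 1990, Dillen, Pas and Verstraelen \cite{DPV2}
introduced the condition
\begin{equation}\label{main}
\Delta N=\Lambda N,
\end{equation}
where $N$ is the unit normal of a hypersurface $M^n$ in $\R^{n+1}$,
$\Delta$ is the Laplacian of the induced metric, and $\Lambda$ is a
constant real matrix. A Gauss map satisfying \eqref{main} is often
said to be of \emph{coordinate finite type}. They proved that planes,
spheres and circular cylinders are the only such surfaces of
revolution in $\R^3$. This left the following question.

\medskip
\noindent{\bf The Dillen--Pas--Verstraelen problem}: \emph{Which
surfaces in $\R^3$ satisfy \eqref{main}?}
\medskip

The problem has been treated one class of surfaces at a time.
Baikoussis and Blair \cite{BB} solved it for ruled surfaces in 1992,
and Baikoussis and Verstraelen \cite{BV} studied helicoidal surfaces
in 1993. Tubes were treated in \cite{BCV} and \cite{AAHA}, and quadrics
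in \cite{AA}. The Lorentzian version was considered for surfaces of
revolution by Choi \cite{Cho} and for null scrolls by Al\'ias,
Ferr\'andez, Lucas and Mero\~no \cite{AFLM}. For scalar matrices, Kim
\cite{Ki} studied hypersurfaces with $\Delta N=\lambda N$, and Jang
\cite{Ja} classified the surfaces with $1$-type Gauss map. To our
knowledge, the problem has remained open for a general surface, even
when $\Lambda$ is diagonal.

Our first result gives the complete answer. It is local and places no
restriction on $\Lambda$. All hypersurfaces are assumed to be smooth,
connected, oriented and of dimension at least two.

\begin{theorem}\label{thm1}
A surface in $\R^3$ satisfies \eqref{main} for some constant matrix
$\Lambda$ if and only if it is an open part of a plane, a sphere or a
circular cylinder.
\end{theorem}

In higher dimensions we settle the case in which, in suitable
orthonormal coordinates, each component of $N$ is an eigenfunction of
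$\Delta$.

\begin{theorem}\label{thm2}
A hypersurface in $\R^{n+1}$ satisfies \eqref{main} for some constant
symmetric matrix $\Lambda$ if and only if it has constant mean
curvature and constant scalar curvature. In that case $\Lambda$ can be
taken to be a multiple of the identity.
\end{theorem}

\begin{corollary}\label{cor}
Let $M^n$ be a closed hypersurface in $\R^{n+1}$ satisfying
\eqref{main}. If $M^n$ is embedded, or if $\Lambda$ is symmetric, then
$M^n$ is a round sphere.
\end{corollary}

Let us describe the proofs. Equation \eqref{main} prescribes both the
gradient of the mean curvature and the length of the second fundamental
form. The integrability condition for this gradient, together with the
Codazzi equation, gives an overdetermined system of algebraic ordinary
differential equations along suitable curves. Reductions to such
systems were used for biharmonic hypersurfaces by Hasanis and Vlachos
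\cite{HV2} and by Fu, Hong and Zhan \cite{FHZ}, who then eliminated
the unknowns explicitly. Here the number of unknowns or parameters is
large, and we use Chevalley's theorem in place of an explicit
elimination. It shows that a counterexample would produce a sequence of
complex solutions tending to infinity. After rescaling, these converge
to a nonzero solution of a model system in which $\Lambda$ no longer
appears. The model system can be integrated in every dimension, and it
has no such solution (Lemma \ref{model}).

\begin{remark}
For $n\geq3$ and non-symmetric $\Lambda$, we treat only closed embedded
hypersurfaces. We also do not address the separate question of whether
every Euclidean hypersurface with constant mean and scalar curvature is
isoparametric.
\end{remark}

Section 2 contains the basic equations and the algebraic facts that we
need. In Section 3 we solve the model system and carry out the two
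limiting arguments. The theorems and the corollary are deduced in
Section 4.

\section{Preliminaries}

Let $x:M^n\to\R^{n+1}$ be a hypersurface with unit normal $N$,
Levi-Civita connection $\nabla$ and shape operator $A$. If
$\tilde\nabla$ is the connection of $\R^{n+1}$, then
\[
\tilde\nabla_ZV=\nabla_ZV+\langle AZ,V\rangle N,\qquad
\tilde\nabla_ZN=-AZ,\qquad (\nabla_ZA)V=(\nabla_VA)Z
\]
for tangent fields $Z,V$. We put $H=\tr A$ and $S=\tr A^2$, so that $H$
is the non-normalized mean curvature and $H^2-S$ is the scalar
curvature. With the convention $\Delta=-\operatorname{div}\nabla$,
these equations give the classical formulas
\begin{equation}\label{Lap}
\Delta x=-HN,\qquad \Delta N=\nabla H+SN.
\end{equation}
For a constant matrix $\Lambda$, let $T$ be the endomorphism of the
tangent bundle defined by $TV=\Lambda V-\langle\Lambda V,N\rangle N$.
Differentiating $\langle TV,W\rangle=\langle\Lambda V,W\rangle$, we get
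\begin{equation}\label{dT}
\langle(\nabla_ZT)V,W\rangle
=\langle AZ,V\rangle\langle\Lambda N,W\rangle
+\langle AZ,W\rangle\langle\Lambda V,N\rangle .
\end{equation}

\begin{proposition}\label{basic}
Suppose that $M^n$ satisfies \eqref{main}. Then
\begin{equation}\label{split}
\nabla H=\Lambda N-SN,\qquad S=\langle\Lambda N,N\rangle,
\end{equation}
and $TA$ is self-adjoint. If $H$ is constant, then so is $S$.
\end{proposition}

\begin{proof}
Equations \eqref{split} follow from \eqref{Lap}. The first one gives
$\nabla_Z\nabla H=SAZ-TAZ$, and the Hessian of $H$ is self-adjoint. If
$H$ is constant, then $\Lambda N=SN$. The continuous function $S$ then
takes its values in the spectrum of $\Lambda$, so it is constant.
\end{proof}

We extend $\langle\,,\rangle$ complex bilinearly, write
$\ii=\sqrt{-1}$, and denote the transpose by $\top$.

\begin{lemma}\label{closed}
Let $\mathcal V$ be a rational vector field that is regular on a
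Zariski open set $U\subset\C^d$, and let $E_1,\dots,E_r$ be
polynomials. The set of points of $U$ whose local integral curve lies
in $\{E_1=\dots=E_r=0\}$ is Zariski closed in $U$.
\end{lemma}

\begin{proof}
Integral curves are holomorphic in the time variable. Hence the set is
defined by the equations $\mathcal V^jE_a=0$, where $j\geq0$ and
$1\leq a\leq r$.
\end{proof}

The following facts are standard. The first is Chevalley's theorem.

\begin{lemma}[{\cite[Chapter 2]{Mu}}]\label{Chev}
The image of a constructible set under a morphism of complex algebraic
varieties is constructible. A Zariski dense constructible subset of an
irreducible complex variety is dense in the usual topology.
\end{lemma}

\section{Some key lemmas}

We begin with the model system.

\begin{lemma}\label{model}
Let $\rho\in\C$, and let $v,\kappa,\lambda_2,\dots,\lambda_n$ be
holomorphic functions near $0\in\C$ with $v(0)=1$. Suppose that
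\begin{equation}\label{M}
\begin{gathered}
v'=2\kappa,\qquad
\lambda_j'=\frac{\lambda_j(\kappa-\lambda_j)}{v}\quad(2\leq j\leq n),\\
\kappa'+\sum_{j=2}^n\lambda_j'=\rho,\qquad
\kappa^2+\sum_{j=2}^n\lambda_j^2+\rho v=0.
\end{gathered}
\end{equation}
Then $\rho=\kappa(0)=\lambda_2(0)=\dots=\lambda_n(0)=0$.
\end{lemma}

\begin{proof}
Put $\kappa_0=\kappa(0)$ and $l_j=\lambda_j(0)$, and let $w=\sqrt v$
with $w(0)=1$. We use the coordinate $y$ defined by $y'=1/w$ and
$y(0)=0$. The first two equations of \eqref{M} become $w_y=\kappa$ and
$(\lambda_j/w)_y=-(\lambda_j/w)^2$. Therefore
\begin{equation}\label{M1}
\lambda_j=\frac{l_jw}{1+l_jy},\qquad
\sum_j\frac{\lambda_j}{w}=\frac{P_y}{P},\qquad
\text{where } P=\prod_j(1+l_jy).
\end{equation}
The last two equations of \eqref{M} give
\[
w\kappa_y=v\kappa'=\rho v-\kappa\sum_j\lambda_j+\sum_j\lambda_j^2
=-\kappa\Big(\kappa+\sum_j\lambda_j\Big).
\]
Thus $(\kappa wP)_y=0$, and so
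\begin{equation}\label{M2}
\kappa=\frac{\kappa_0}{wP},\qquad v_y=2w\kappa=\frac{2\kappa_0}{P}.
\end{equation}
Inserting \eqref{M1} and \eqref{M2} into the last equation of
\eqref{M}, we obtain
\begin{equation}\label{M3}
v^2Q=-\kappa_0^2,\qquad\text{where }
Q=P^2\Big(\rho+\sum_j\frac{l_j^2}{(1+l_jy)^2}\Big).
\end{equation}
Both $P$ and $Q$ are polynomials in $y$. Let $py^m$ be the leading term
of $P$, so that $m$ is the number of nonzero $l_j$. If $\rho\neq0$,
then $\deg Q=2m$. If $\rho=0$ and $m\geq1$, the leading term of $Q$ is
$mp^2y^{2m-2}$. In particular, $Q\equiv0$ only if $\rho=m=0$. By
\eqref{M3}, this proves the lemma when $\kappa_0=0$.

Suppose that $\kappa_0\neq0$, so that $Q\not\equiv0$. Differentiating
\eqref{M3} and using \eqref{M2} gives $vPQ_y=-4\kappa_0Q$. We square
this equation, multiply by $Q$ and use \eqref{M3} again to find
\begin{equation}\label{M4}
P^2Q_y^2+16Q^3=0.
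\end{equation}
Hence $Q$ is not constant, and a comparison of degrees gives
$\deg Q=2m-2$. It follows that $\rho=0$ and $m\geq2$. The leading
coefficient in \eqref{M4} is then
\[
m^2p^6\big((2m-2)^2+16m\big)=4m^2(m+1)^2p^6\neq0,
\]
a contradiction.
\end{proof}

The next two lemmas deal with symmetric matrices in any dimension.

\begin{lemma}\label{ode}
Suppose that $M^n$ satisfies \eqref{main} with $\Lambda$ symmetric, and
that $H$ is not constant. Then there are constants $c,c_2,\dots,c_n$
and smooth functions $u,\kappa,\lambda_2,\dots,\lambda_n$ on an
interval such that $u\neq c_j$ everywhere and
\begin{gather}
\dot u=2\kappa,\qquad
\dot\lambda_j=\frac{\lambda_j(\kappa-\lambda_j)}{u-c_j},\qquad
\dot\kappa+\sum_{j=2}^n\dot\lambda_j=1,\label{O1}\\
\kappa^2+\sum_{j=2}^n\lambda_j^2+u=c.\label{O2}
\end{gather}
\end{lemma}

\begin{proof}
We work on an open set where $\nabla H\neq0$. Let $a_1<\dots<a_r$ be
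the distinct eigenvalues of $\Lambda$, and let $N_1,\dots,N_r$ be the
components of $N$ in the eigenspaces. After shrinking the open set,
each $N_\alpha$ vanishes either identically or nowhere. On the
eigenspaces of the first kind we can change the eigenvalue without
affecting \eqref{main}, and so merge them with an eigenspace of the
second kind. We may thus assume that no $N_\alpha$ vanishes. By
\eqref{split}, $N$ is not an eigenvector of $\Lambda$, so $r\geq2$.

On the interval $(a_1,a_2)$, the function
$t\mapsto\sum_\alpha|N_\alpha|^2/(a_\alpha-t)$ has positive derivative
and runs from $-\infty$ to $+\infty$. Its zero $u$ is a smooth function
on our open set, and $G=(\Lambda-u)^{-1}N$ is a nonzero tangent field.
Since $\Lambda G=uG+N$, we have
\begin{equation}\label{G}
TG=uG,\qquad
G(H)=\langle\Lambda N,G\rangle=\langle N,\Lambda G\rangle=1.
\end{equation}
If $TV=uV$, then $(\Lambda-u)V$ is a multiple of $N$, so $V$ is a
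multiple of $G$. Hence $u$ is a simple eigenvalue of $T$.

The operators $T$, $A$ and $TA$ are self-adjoint, so $T$ and $A$
commute. On a smaller open set their joint eigenvalues have constant
multiplicities. There we choose a smooth orthonormal frame
$e_1=G/|G|,e_2,\dots,e_n$ with
\[
Ae_1=\kappa e_1,\qquad Ae_j=\lambda_je_j,\qquad Te_j=c_je_j,\qquad
c_j\neq u\quad(2\leq j\leq n).
\]
In \eqref{dT} we take $(Z,V,W)$ to be $(G,e_1,e_1)$, $(G,e_j,e_j)$ and
$(e_j,G,e_j)$ in turn. By \eqref{G}, this gives
\[
G(u)=2\kappa,\qquad G(c_j)=0,\qquad
(u-c_j)\langle\nabla_{e_j}G,e_j\rangle=\lambda_j.
\]
The Codazzi equation then yields
\[
G(\lambda_j)=\langle(\nabla_{e_j}A)G,e_j\rangle
=(\kappa-\lambda_j)\langle\nabla_{e_j}G,e_j\rangle
=\frac{\lambda_j(\kappa-\lambda_j)}{u-c_j}.
\]
Along an integral curve of $G$, the $c_j$ are therefore constant and
\eqref{O1} holds. Finally, \eqref{split} gives
$\tr\Lambda=u+\sum_jc_j+S$, which is \eqref{O2}.
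\end{proof}

\begin{lemma}\label{nosol}
For any constants $c,c_2,\dots,c_n$, the system
\eqref{O1}--\eqref{O2} has no solution on any interval.
\end{lemma}

\begin{proof}
Suppose that a solution exists, and denote its variable by $t$. If $u$
is constant, then $\kappa=0$ and
$\dot\lambda_j=-\lambda_j^2/(u-c_j)$. Each $\lambda_j$ is then a
rational function of $t$ vanishing at infinity, which contradicts
$\sum_j\dot\lambda_j=1$. Hence $u$ takes infinitely many values.

Equations \eqref{O1} define a rational vector field on $\C^{n+1}$,
regular where $\prod_j(u-c_j)\neq0$. Let $\mathcal Z$ be the set of
points of this domain whose integral curve satisfies \eqref{O2}. It
contains the given solution. By Lemmas \ref{closed} and \ref{Chev},
its projection to the $u$-axis is dense in $\C$. We can therefore
choose points $z_k\in\mathcal Z$ whose $u$-coordinates $u_k$ tend to
infinity.

Let $r_k$ be the largest of the numbers
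$|u|^{1/2},|\kappa|,|\lambda_2|,\dots,|\lambda_n|$ at $z_k$. Along the
integral curve starting at $z_k$, put
\[
t=\frac{u_k}{r_k}\,s,\qquad v=\frac u{u_k},\qquad
\hat\kappa=\frac\kappa{r_k},\qquad
\hat\lambda_j=\frac{\lambda_j}{r_k},\qquad\rho_k=\frac{u_k}{r_k^2}.
\]
As functions of $s$, these satisfy $v(0)=1$ and
\begin{gather*}
v'=2\hat\kappa,\qquad
\hat\lambda_j'=\frac{\hat\lambda_j(\hat\kappa-\hat\lambda_j)}{v-c_j/u_k},\\
\hat\kappa'+\sum_j\hat\lambda_j'=\rho_k,\qquad
\hat\kappa^2+\sum_j\hat\lambda_j^2+\rho_kv=\frac c{r_k^2}.
\end{gather*}
The largest modulus among $\rho_k$, $\hat\kappa(0)$ and the
$\hat\lambda_j(0)$ equals $1$. Along a subsequence these numbers
converge, and their limits are not all zero. Moreover, $c_j/u_k\to0$
and $c/r_k^2\to0$. By continuous dependence on initial values and
parameters, the solutions converge on a fixed disc about $s=0$ to a
solution of \eqref{M}. This contradicts Lemma \ref{model}.
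\end{proof}

When $\Lambda$ is not symmetric, $T$ and $A$ need not commute. For
surfaces we can still reach the model system, by moving the whole frame
to infinity in $SO(3,\C)$.

\begin{lemma}\label{surface}
Suppose that a surface $M^2$ satisfies \eqref{main} and that
$\det A\neq0$ at some point. Then $\Lambda+\Lambda^\top$ is a multiple
of the identity.
\end{lemma}

\begin{proof}
Assume that $\Lambda+\Lambda^\top$ is not a multiple of the identity.

\medskip
\noindent{\bf Step 1.} \emph{A closed system along geodesics.}
For an adapted frame $F=(e_1,e_2,N)\in SO(3)$, put
$L=F^\top\Lambda F$, $A_{ij}=\langle Ae_i,e_j\rangle$ and
$A_{ijk}=\langle(\nabla_{e_k}A)e_i,e_j\rangle$, where $i,j,k\in\{1,2\}$.
The $A_{ijk}$ are totally symmetric. We write $B_k$ for the matrix
$(A_{ijk})_{i,j}$. By Proposition \ref{basic}, the following equations
hold with $\rho=1$:
\begin{gather}
C(L,A):=(L_{11}-L_{22})A_{12}+L_{12}A_{22}-L_{21}A_{11}=0,\label{C}\\
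\tr A^2=\rho L_{33}.\label{E}
\end{gather}
If $e_1,e_2$ are parallel at a point, then $e_k(F)=F\Omega_k$ and
$e_k(L)=[L,\Omega_k]$ there, where
\[
\Omega_k=\begin{pmatrix}0&0&-A_{k1}\\0&0&-A_{k2}\\
A_{k1}&A_{k2}&0\end{pmatrix},\qquad
[L,\Omega_k]_{ij}=A_{ki}L_{3j}+A_{kj}L_{i3}\quad(i,j\leq2).
\]
The first equation of \eqref{split} and the derivative of \eqref{C}
give, again with $\rho=1$,
\begin{equation}\label{lin}
\tr B_k=\rho L_{k3},\qquad
C(L,B_k)+C([L,\Omega_k],A)=0\qquad(k=1,2).
\end{equation}
These are four linear equations for $A_{111},A_{112},A_{122},A_{222}$.
The trace equations eliminate $A_{111}$ and $A_{222}$, and the
remaining system for $(A_{112},A_{122})$ has determinant
\[
D(L)=(L_{11}-L_{22})^2+(L_{12}+L_{21})^2.
\]

Now let $\rho\in\C$, a complex $3\times3$ matrix $L$ and a complex
symmetric $2\times2$ matrix $A$ be independent variables. On
$U=\{D(L)\neq0\}$, the system \eqref{lin} defines $B_1$ as a regular
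function of $(\rho,L,A)$. Consider the vector field on $U$ given by
\begin{equation}\label{V}
\dot\rho=0,\qquad\dot L=[L,\Omega_1],\qquad\dot A=B_1(\rho,L,A).
\end{equation}
Let $\mathcal Z$ be the set of points whose integral curve satisfies
\eqref{C} and \eqref{E}. It is Zariski closed in $U$ by Lemma
\ref{closed}. The substitutions
\begin{equation}\label{scale}
(\rho,L,A)\mapsto(\rho/\mu,\mu L,A),\qquad
(\rho,L,A)\mapsto(\mu^2\rho,L,\mu A)\qquad(\mu\in\C^*)
\end{equation}
multiply $B_1$ by $1$ and by $\mu^2$, respectively. They take integral
curves to integral curves, up to a linear change of time, and hence
preserve $\mathcal Z$.

An adapted frame of $M^2$ with $D(L)\neq0$ gives a point $(1,L,A)$ of
$\mathcal Z$. Indeed, its integral curve is obtained by parallel
transport of $e_1,e_2$ along the geodesic tangent to $e_1$.

\medskip
\noindent{\bf Step 2.} \emph{Passage to the limit.}
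By our assumption, the quadratic form $\langle\Lambda\zeta,\zeta\rangle$
on $\C^3$ is not a multiple of the irreducible form
$\langle\zeta,\zeta\rangle$. So there is a null vector $\zeta$ with
$\langle\Lambda\zeta,\zeta\rangle=1$. Write $\zeta=f_1-\ii f_3$ with
$(f_1,f_2,f_3)\in SO(3,\C)$, and put
\[
F_\tau=(\cosh\tau\,f_1-\ii\sinh\tau\,f_3,\ f_2,\
\ii\sinh\tau\,f_1+\cosh\tau\,f_3)\in SO(3,\C).
\]
As $\tau\to+\infty$, we have $2e^{-\tau}F_\tau\to(\zeta,0,\ii\zeta)$,
and therefore
\begin{equation}\label{boost}
4e^{-2\tau}F_\tau^\top\Lambda F_\tau\longrightarrow\xi_0\xi_0^\top,
\qquad\xi_0=(1,0,\ii)^\top.
\end{equation}
Since $D(\xi_0\xi_0^\top)=1$, the polynomial $D(F^\top\Lambda F)$ does
not vanish identically on $SO(3,\C)$.

Let $\mathcal F$ be the set of $F\in SO(3,\C)$ such that
$(1,F^\top\Lambda F,A)\in\mathcal Z$ for some $A$. It is constructible
by Lemma \ref{Chev}. Where $\det A\neq0$, the Gauss map is a local
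diffeomorphism, so the adapted frames of $M^2$ cover a nonempty open
subset of $SO(3)$. Such a subset is Zariski dense in the irreducible
variety $SO(3,\C)$, and it remains so when the zeros of
$D(F^\top\Lambda F)$ are removed. By Step 1 and Lemma \ref{Chev},
$\mathcal F$ is dense in $SO(3,\C)$ in the usual topology.

We approximate the frames $F_\tau$ by elements of $\mathcal F$ and
apply the first substitution in \eqref{scale}. By \eqref{boost}, this
gives a sequence of points $(\rho,L,A)$ of $\mathcal Z$ with
$\rho\neq0$ and $L\to\xi_0\xi_0^\top$. By the second substitution we
may arrange that $|\rho|+\sum|A_{ij}|^2=1$. A subsequence converges in
$U$, and we obtain a point
\begin{equation}\label{limit}
(\rho,\xi_0\xi_0^\top,A^0)\in\mathcal Z\qquad\text{with }
(\rho,A^0)\neq(0,0).
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{The integral curve through \eqref{limit}.}
Along this curve $L=\xi\xi^\top$, where $\xi(0)=\xi_0$ and
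$\dot\xi=-\Omega_1\xi$, that is,
\[
\dot\xi_1=A_{11}\xi_3,\qquad\dot\xi_2=A_{12}\xi_3,\qquad
\dot\xi_3=-A_{11}\xi_1-A_{12}\xi_2.
\]
Equation \eqref{C} reads
$(\xi_1^2-\xi_2^2)A_{12}=\xi_1\xi_2(A_{11}-A_{22})$. Near time $0$,
the function $\xi_2$ thus satisfies a homogeneous linear differential
equation with $\xi_2(0)=0$. Hence $\xi_2\equiv0$ and $A_{12}\equiv0$.
In the same way, $\xi_3-\ii\xi_1\equiv0$.

Put $v=\xi_1^2$, $\kappa=A_{11}$ and $\lambda=A_{22}$. Then $L_{11}=v$,
$L_{13}=L_{31}=\ii v$, $L_{33}=-v$, and the other entries of $L$
vanish. The second equation of \eqref{lin} with $k=2$ becomes
$vA_{122}+\ii v\lambda(\lambda-\kappa)=0$. Since $\dot\lambda=A_{122}$,
we find
\[
\dot v=2\ii\kappa v,\qquad
\dot\lambda=\ii\lambda(\kappa-\lambda),\qquad
\dot\kappa+\dot\lambda=\ii\rho v,\qquad
\kappa^2+\lambda^2+\rho v=0.
\]
In the variable $s$ defined by $\dot s=\ii v$ and $s(0)=0$, this is the
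system \eqref{M} with $n=2$. Lemma \ref{model} gives $\rho=0$ and
$A^0=0$, contrary to \eqref{limit}.
\end{proof}

\section{Proofs of the main theorems}

If $H$ and $S$ are constant, then $\Delta N=SN$ by \eqref{Lap}. This
proves the ``if'' part of both theorems and the last assertion of
Theorem \ref{thm2}.

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Let $M^2$ satisfy \eqref{main}, and suppose that $H$ is not constant.
We restrict to a connected open set on which $H\neq0$ and
$\nabla H\neq0$. There are two cases.

\medskip
\noindent{\bf Case A.} $\det A\neq0$ at some point.

We use the notation of Lemma \ref{surface}. By that lemma,
$\Lambda=aI+J$ with $a\in\R$ and $J$ skew-symmetric. Thus
$L_{11}=L_{22}$ and $L_{21}=-L_{12}$, and \eqref{C} reduces to
$L_{12}H=0$. Hence $\langle Je_2,e_1\rangle=0$ for an open set of
frames in $SO(3)$, which forces $J=0$. Then $\nabla H=0$ by
\eqref{split}, a contradiction.

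\medskip
\noindent{\bf Case B.} $\det A\equiv0$.

Choose a local orthonormal frame with $Ae_1=He_1$ and $Ae_2=0$. Since
$e_2(N)=0$ and $H^2=S=\langle\Lambda N,N\rangle$, we have $e_2(H)=0$.
The Codazzi equation gives
\[
H\langle\nabla_{e_1}e_1,e_2\rangle=e_2(H)=0,\qquad
H\langle\nabla_{e_2}e_1,e_2\rangle=0.
\]
So $e_2$ is a constant vector. The pair $(e_1,N)$ rotates in the plane
$e_2^\perp$ through an angle $\theta$, which is not constant because
$H\neq0$. Differentiating $H^2=\langle\Lambda N,N\rangle$ along $e_1$
and using $e_1(H)=\langle\Lambda N,e_1\rangle$, we get
\begin{equation}\label{flat}
3\langle\Lambda N,e_1\rangle+\langle\Lambda e_1,N\rangle=0.
\end{equation}
Splitting $\Lambda$ into its symmetric and skew-symmetric parts, we can
write
\[
\langle\Lambda N,e_1\rangle=p(\theta)+q,\qquad
\langle\Lambda e_1,N\rangle=p(\theta)-q,
\]
where $q$ is a constant and $p$ is a linear combination of
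$\cos2\theta$ and $\sin2\theta$ with constant coefficients. By
\eqref{flat}, $4p+2q=0$ on an interval, so $p=q=0$. Hence $e_1(H)=0$,
and again $\nabla H=0$, a contradiction.

\medskip
Therefore $H$ is constant, and so is $S$ by Proposition \ref{basic}.
The principal curvatures of $M^2$ are then constant. By the classical
description of such surfaces, $M^2$ is an open part of a plane, a
sphere or a circular cylinder.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
Let $M^n$ satisfy \eqref{main} with $\Lambda$ symmetric. Lemmas
\ref{ode} and \ref{nosol} show that $H$ is constant. By Proposition
\ref{basic}, $S$ and the scalar curvature $H^2-S$ are constant as well.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
If $M^n$ is embedded, it bounds a domain of volume $V>0$, and the
divergence theorem gives $\int_MNx^\top=\pm VI$. By \eqref{main} and
\eqref{Lap},
\[
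\pm V\Lambda=\int_M(\Delta N)x^\top=\int_MN(\Delta x)^\top
=-\int_MH\,NN^\top .
\]
So $\Lambda$ is symmetric in both cases, and $H$ and $S$ are constant
by Theorem \ref{thm2}. The Minkowski formulas \cite{Hs}
\[
\int_M\big(n+H\langle x,N\rangle\big)=0,\qquad
\int_M\big((n-1)H+(H^2-S)\langle x,N\rangle\big)=0
\]
now give $H^2=nS$. Thus $M^n$ is totally umbilical, and it is a round
sphere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFLM} L. J. Al\'ias, A. Ferr\'andez, P. Lucas and
M. A. Mero\~no, \emph{On the Gauss map of B-scrolls}, Tsukuba J. Math.
\textbf{22} (1998), 371--377.

\bibitem{AA} M. Al-Sabbagh and H. Al-Zoubi, \emph{Characterization of
quadric surfaces in terms of coordinate finite type Gauss map},
arXiv:1905.00962.

\bibitem{AAHA} H. Al-Zoubi, H. Alzaareer, T. Hamadneh and
M. Al Rawajbeh, \emph{Tubes of coordinate finite type Gauss map in the
Euclidean 3-space}, arXiv:1904.12339.

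\bibitem{BB} C. Baikoussis and D. E. Blair, \emph{On the Gauss map of
ruled surfaces}, Glasgow Math. J. \textbf{34} (1992), 355--359.

\bibitem{BCV} C. Baikoussis, B.-Y. Chen and L. Verstraelen,
\emph{Ruled surfaces and tubes with finite type Gauss map}, Tokyo J.
Math. \textbf{16} (1993), 341--349.

\bibitem{BV} C. Baikoussis and L. Verstraelen, \emph{On the Gauss map
of helicoidal surfaces}, Rend. Sem. Mat. Messina Ser. II
\textbf{2(16)} (1993), 31--42.

\bibitem{CPe} B.-Y. Chen and M. Petrovic, \emph{On spectral
decomposition of immersions of finite type}, Bull. Austral. Math. Soc.
\textbf{44} (1991), 117--129.

\bibitem{CPi} B.-Y. Chen and P. Piccinni, \emph{Submanifolds with
finite type Gauss map}, Bull. Austral. Math. Soc. \textbf{35} (1987),
161--186.

\bibitem{Cho} S. M. Choi, \emph{On the Gauss map of surfaces of
revolution in a 3-dimensional Minkowski space}, Tsukuba J. Math.
\textbf{19} (1995), 351--367.

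\bibitem{DPV1} F. Dillen, J. Pas and L. Verstraelen, \emph{On surfaces
of finite type in Euclidean 3-space}, Kodai Math. J. \textbf{13}
(1990), 10--21.

\bibitem{DPV2} F. Dillen, J. Pas and L. Verstraelen, \emph{On the
Gauss map of surfaces of revolution}, Bull. Inst. Math. Acad. Sinica
\textbf{18} (1990), 239--246.

\bibitem{FHZ} Y. Fu, M.-C. Hong and X. Zhan, \emph{On Chen's
biharmonic conjecture for hypersurfaces in $\R^5$}, Adv. Math.
\textbf{383} (2021), 107697.

\bibitem{Ga} O. J. Garay, \emph{An extension of Takahashi's theorem},
Geom. Dedicata \textbf{34} (1990), 105--112.

\bibitem{HV1} T. Hasanis and T. Vlachos, \emph{Hypersurfaces of
$E^{n+1}$ satisfying $\Delta x=Ax+B$}, J. Austral. Math. Soc. Ser. A
\textbf{53} (1992), 377--384.

\bibitem{HV2} T. Hasanis and T. Vlachos, \emph{Hypersurfaces in $E^4$
with harmonic mean curvature vector field}, Math. Nachr. \textbf{172}
(1995), 145--169.

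\bibitem{Hs} C.-C. Hsiung, \emph{Some integral formulas for closed
hypersurfaces}, Math. Scand. \textbf{2} (1954), 286--294.

\bibitem{Ja} C. Jang, \emph{Surfaces with 1-type Gauss map}, Kodai
Math. J. \textbf{19} (1996), 388--394.

\bibitem{Ki} D.-S. Kim, \emph{On the Gauss map of hypersurfaces in
$R^{n+1}$ and in $R^{n+1}_1$}, Comm. Korean Math. Soc. \textbf{8}
(1993), 429--436.

\bibitem{Mu} D. Mumford, \emph{Algebraic Geometry I: Complex
Projective Varieties}, Springer, Berlin, 1976.

\bibitem{Ta} T. Takahashi, \emph{Minimal immersions of Riemannian
manifolds}, J. Math. Soc. Japan \textbf{18} (1966), 380--385.

\end{thebibliography}

\end{document}
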